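\documentclass[11pt, oneside]{amsart}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Sq}{\mathbf{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Dimension and area of Julia sets of correspondences]{Bowen's formula and positive area for Julia sets of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>q\geq 2$ be integers and let $c\neq 0$. Suppose that the Julia set $J$ of the correspondence $(w-c)^q=z^p$ is a locally eventually onto hyperbolic repeller, and let $t_c$ be the zero of its pressure function. We prove that $\dim_H J=\min\{2,t_c\}$, and that $J$ has positive area if $t_c>2$. There are no exceptional parameters. In particular, for small $c\neq0$ the area of $J$ is positive if and only if $q^2\geq p$. The area statement comes from a criterion for the absolute continuity of nonlinear self-conformal measures with overlaps.
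\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix integers $p>q\geq2$, put $\beta=p/q$, and let $\f_c$ be the holomorphic correspondence which sends $z\in\C$ to the solutions $w$ of
\begin{equation}\label{family}
(w-c)^q=z^p .
\end{equation}
If $p$ and $q$ are coprime, which we do not assume, then $\f_c$ is the multifunction $z^\beta+c$. We compute the Hausdorff dimension of the hyperbolic Julia sets of this family, and we decide whether their area is positive in all cases but a borderline one (Theorem \ref{A}). The borderline case does not occur for small $c\neq 0$, where the answer is complete (Theorem \ref{C}).

Correspondences are familiar in dynamics from the matings of Bullett and Penrose \cite{BP}. The family \eqref{family} was studied by Siqueira and Smania \cite{SS}, who realised its hyperbolic Julia sets as projections of expanding sets in $\C^2$. A point of the Julia set may have several images in the Julia set, so the projection need not be injective. These overlaps are the obstacle to lower bounds for the dimension and the area.

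\subsection{Hausdorff dimension and area}
By the work of Bowen \cite{Bo} and Ruelle \cite{Ru}, the dimension of a conformal repeller is the zero of a pressure function. For \eqref{family}, Siqueira \cite[Theorem 4.1]{Si} proved the inequality
\begin{equation}\label{upper}
\dim_H J(\f_c)\leq t_c
\end{equation}
whenever the Julia set $J(\f_c)$ is a locally eventually onto (LEO) hyperbolic repeller. Here $t_c$ is the zero of the pressure, called the \emph{Bowen parameter}; the definitions are recalled in sections \ref{sec:hyp} and \ref{sec:bowen}. He also observed that \eqref{upper} is strict at $c=0$, where the Julia set is a circle and $t_0=\log p/\log\beta>1$. We show that this is the only parameter at which the dimension is smaller than expected.

\begin{thm}[Theorem \ref{main}]\label{A}
Suppose that $c\neq0$ and that $J(\f_c)$ is a LEO hyperbolic repeller. Then
$$\dim_H J(\f_c)=\min\{2,t_c\}.$$
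If $t_c>2$, then $J(\f_c)$ has positive Lebesgue measure.
\end{thm}

Thus the area is zero for $t_c<2$ and positive for $t_c>2$. For $t_c=2$ we obtain the dimension but do not determine the area.

For expanding rational semigroups, Sumi and Urba\'nski \cite{SU} reached conclusions of this kind at almost every parameter of a family satisfying a transversality condition. Recently Feng and Rapaport \cite{FR}, extending \cite{Ra}, proved the expected dimension formula for holomorphic iterated function systems which are exponentially separated and nondegenerate. B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT} on the line, and K\"aenm\"aki \cite{Ka} in the plane, deduced exponential separation from a condition on the nonlinearity of infinite compositions, and showed that this condition is generic. We call the systems satisfying it \emph{separated} (Definition \ref{def:sep}).

Genericity gives no information about a prescribed parameter of \eqref{family}. We prove by a monodromy argument that the inverse branches of $\f_c$ are separated at \emph{every} parameter covered by Theorem \ref{A}, and that the Julia set is nowhere contained in an analytic curve. Both facts come from the incompatibility of the rotations about $0$ with the rotations about $c$. The dimension formula then follows from \cite{FR}.

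The results of \cite{FR,BKT,Ka} concern dimension, and the area requires a further theorem.

\begin{thm}[Theorem \ref{ac} and Corollary \ref{dim}]\label{B}
Let $\mu$ be a self-conformal measure of a separated system whose attractor is not contained in a regular analytic curve. If the entropy of its weights is more than twice its Lyapunov exponent, then $\mu$ is absolutely continuous.
\end{thm}

In the proof we regard the compositions of the system as complex curves in $\C^2$ and approximate them by Taylor polynomials, a reduction also made in \cite{Ra,FR}. We then apply a complex analogue of Wolff's local smoothing estimate \cite{Wo}, which we derive from Schippa's decoupling theorem \cite{Sc}. Decoupling is used in a similar way for restricted projections in \cite{GGW,JO}. The estimate is applied repeatedly, and each application turns surplus entropy into smoothness. This scheme is related in spirit to the arguments of Tsujii \cite{Ts} and of Lindenstrauss, Mohammadi and Wang \cite{LMW}. The two deep results that we use, both quoted from preprints, are stated as Theorems \ref{FR} and \ref{dec}.

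\subsection{Hyperbolic components}
A parameter is a \emph{simple centre} if one forward orbit of $0$ is periodic and all the others escape. The Julia set is a LEO hyperbolic repeller near every simple centre, and also when all orbits of $0$ escape; see \cite[Theorem 2.1 and the proof of Corollary 4.1.4]{Si}. Theorem \ref{A} applies to all such $c\neq0$. They include the Carpets, for which positive area is suggested in \cite[section 1.2]{Si}; this is now confirmed whenever $t_c>2$.

Near the simple centre $0$, Siqueira deduced from \eqref{upper} that the area vanishes if $q^2<p$. His condition turns out to be sharp.

\begin{thm}[Corollary \ref{small}]\label{C}
Let $c\neq0$ be sufficiently small. If $q^2\geq p$, then $J(\f_c)$ has positive area. If $q^2<p$, then
$$\dim_H J(\f_c)=t_0+\frac{t_0^2}{4\log\beta}\,|c|^2+O(|c|^3)<2,\qquad t_0=\frac{\log p}{\log\beta}.$$
\end{thm}

For example, the Julia set of $z^{3/2}+c$ has positive area for all small $c\neq0$. Putting $q=1$ in the expansion gives Ruelle's formula \cite{Ru} for $z^p+c$. For $q\geq2$, in contrast, the dimension is discontinuous at $c=0$.

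\section{Hyperbolic sets}\label{sec:hyp}

\subsection{Preliminary definitions}
Write $\f=\f_c$, $\pi_p(z)=z^p$ and $\pi_q(w)=(w-c)^q$, so that $\f^{-1}(E)=\pi_p^{-1}(\pi_q(E))$. The open disc of centre $a$ and radius $r$ is $B(a,r)$, and $\D=B(0,1)$. A \emph{regular analytic curve} is an embedded real-analytic submanifold of $\C$ of dimension one.

\begin{defi}[LEO hyperbolic repeller]
The \emph{Julia set} $J=J(\f)$ is the closure of the union of the repelling cycles. It is a \emph{hyperbolic repeller} if it is a compact subset of $\C\setminus\{0\}$, if $\f^{-1}(J)=J$, and if there are $C>0$ and $\lambda>1$ such that the derivative along each orbit of length $n$ in $J$ has modulus at least $C\lambda^n$. It is \emph{LEO} if every nonempty relatively open $U\subset J$ satisfies $\f^n(U)\supset J$ for some $n$, and hence for all large $n$.
\end{defi}

\emph{Throughout this section $c\neq0$ and $J$ is a LEO hyperbolic repeller.} Note that $c\notin J$, and that $J$ is invariant under multiplication by $p$-th roots of unity.

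A \emph{backward orbit} is a sequence $\omega=(\omega_n)_0^\infty$ in $J$ with $\omega_n\in\f(\omega_{n+1})$. Let $\sigma$ be the left shift, and let $g_{\omega,n}$ be the branch of $\f^{-n}$ which follows $\omega$ from $\omega_0$ to $\omega_n$. By \cite[Lemma 2.2]{Si} and Koebe's theorem, there is $r_0>0$ such that every $g_{\omega,n}$ is univalent on $B(\omega_0,r_0)$, omits $0$ and $c$ there, and satisfies
\begin{equation}\label{contract}
|g_{\omega,n}'|\leq C'\lambda^{-n}.
\end{equation}
These branches give all iterated preimages of points of $B(\omega_0,r_0)$.

The set $J$ is perfect. Otherwise it would be finite by the LEO property, whereas $\#\f^{-1}(J)\geq\beta\,\#J$. By the LEO property and \eqref{contract}, a small disc centred on $J$ is mapped by two inverse branches into disjoint closed subdiscs. So $J$ contains a Cantor set of positive dimension, and it is not polar.

Let $K\supset J$ be the set of points with at least one bounded forward orbit. Take any $R>|c|$ so large that $|w|>2|z|$ whenever $|z|\geq R$ and $w\in\f(z)$, and put $V_n=\f^{-n}(B(0,R))$. Then $\overline{V}_{n+1}\subset V_n$ and $K=\bigcap V_n$. Also $0\in K$ if and only if $c\in K$. Since $\pi_p$ and $\pi_q$ are branched coverings, paths can be lifted under $\f^{-1}$ and under $\f$, with prescribed initial points. Lifting paths in $V_0$ which end in $J$, we see that every component of $V_n$ meets $J$.

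\begin{lem}\label{dich}
$(a)$ If $0\notin K$, then $K=J$, and the diameters of successive lifts under $\f^{-1}$ of any path in $V_0$ tend to zero.

$(b)$ If $0\in K$, then $J$ and $K$ are connected. The boundary $\Gamma$ of the unbounded component of $\C\setminus K$ is a continuum in $J$ which separates $c$ from $\infty$.
\end{lem}

\begin{proof}
$(a)$ Choose $N$ with $c\notin V_N$. Then $\f^{-1}$ is unbranched on $V_N$ and takes values in $V_{N+1}\Subset V_N$. Its branches therefore contract the hyperbolic metric of $V_N$ uniformly, which proves the statement on paths. The compact set $K$ lies within bounded hyperbolic distance of $J$. Pulling back $n$ times and letting $n\to\infty$ gives $K=J$.

$(b)$ If $E$ is a continuum containing $c$, then $\f^{-1}(E)$ is connected. Hence $K=\bigcap\f^{-n}(\overline V_0)$ is connected, and so is $\Gamma$.

Let $\Omega$ be the unbounded component of $\C\setminus J$, and let $h$ be its Green function with pole at $\infty$. By path lifting, $\f(\Omega)\subset\Omega$. The function $z\mapsto\min_{w\in\f(z)}h(w)$ is positive and superharmonic on $\Omega$, and it equals $\beta\log|z|+O(1)$ near $\infty$. By the minimality of the Green function it is at least $\beta h$. Thus all orbits in $\Omega$ escape, and $\Omega$ is also the unbounded component of $\C\setminus K$. So $\Gamma=\partial\Omega\subset J$, and $\Gamma$ separates $c\in K\setminus J$ from $\infty$.

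If $w$ maximises $|w-c|$ on $J$, then its preimages maximise $|z|$ on $J$. All these points lie in $\Gamma$, so $\f^{-1}(\Gamma)$ meets $\Gamma$. If a continuum $E$ separates $c$ from $\infty$, then $\pi_q(E)$ separates $0$ from $\infty$, and therefore $\f^{-1}(E)$ is connected. By induction, $\Gamma\cup\f^{-1}(\Gamma)\cup\dots\cup\f^{-n}(\Gamma)$ is connected for every $n$. The union of these sets is dense in $J$ by the LEO property.
\end{proof}

\subsection{Poincar\'e functions}
As for rational maps \cite{LM}, a backward orbit determines a linearising coordinate. By \eqref{contract}, the limit
$$G_\omega=\lim_{n\to\infty}\frac{g_{\omega,n}-\omega_n}{d_n},\qquad d_n=g_{\omega,n}'(\omega_0),$$
exists and is univalent on $B(\omega_0,r_0)$. By Koebe's theorem, its inverse $\Psi_\omega$ is defined on $B(0,r_0/4)$ and maps this disc onto a set containing $B(\omega_0,r_0/16)$. Near $\omega_0$ we have $G_{\sigma^n\omega}\circ g_{\omega,n}=d_nG_\omega$. Hence the functions
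$$\Psi_{\omega,n}(x)=\Psi_{\sigma^n\omega}(d_nx),\qquad |x|<T_n:=r_0/(4|d_n|),$$
are univalent, $T_n\to\infty$, and $\Psi_{\omega,n}=g_{\omega,n}\circ\Psi_\omega$ near $0$.

Write $\beta=p_0/q_0$ in lowest terms, and define roots of unity $e_n$ by $(\omega_n-c)^{q_0}=e_n\omega_{n+1}^{p_0}$. They are all equal to $1$ if $p$ and $q$ are coprime. Near $0$,
\begin{equation}\label{tower}
(\Psi_{\omega,n}-c)^{q_0}=e_n\Psi_{\omega,n+1}^{p_0}.
\end{equation}
Since $T_n\to\infty$, it follows that the germ of $\Psi_{\omega,n}$ at $0$ has only \emph{finitely many} analytic continuations along the loops contained in any given disc. Put
$$\Rot(z)=c+e^{2\pi i/q_0}(z-c).$$

\begin{lem}[Monodromy]\label{mono}
If $q_0\geq2$, then for every $\omega$ the germ of $\Psi_\omega$ at $0$ continues analytically along some loop to $\Rot\circ\Psi_\omega$.
\end{lem}

\begin{proof}
Consider the curves
$$X_n=\{(z_0,\dots,z_n):(z_j-c)^{q_0}=e_jz_{j+1}^{p_0}\ \text{ for }0\leq j<n\},$$
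with base points $y_n=(\omega_0,\dots,\omega_n)$. The projection $z_n:X_n\to\C$ has degree $q_0^n$. It is a local homeomorphism off the finite set $F_n$ where one of $z_1,\dots,z_n$ vanishes.

Every point of $X_n$ has a neighbourhood which is a topological disc. Indeed, adjoin the coordinates $z_{n-1},\dots,z_0$ one at a time. Suppose that the germ of the curve in the coordinates $z_j,\dots,z_n$ has an injective parametrisation by $s$ in which $z_j(s)-z_j(0)$ has order $p_0^k$, for some $k\geq0$. If $z_j(0)\neq0$, then $z_{j-1}$ is a univalent function of $z_j$. Otherwise $(z_{j-1}-c)^{q_0}$ is a unit times $s^{p_0^{k+1}}$. As $p_0$ and $q_0$ are coprime, this germ is parametrised injectively by $s^{1/q_0}$, in which $z_{j-1}-c$ has order $p_0^{k+1}$.

\smallskip
\noindent{\bf Claim:} {\it for some $n$ there is a path in $X_n$ from $y_n$ to a point with $z_0=c$, along which $|z_n-\omega_n|<r_0/16$.}
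\smallskip

If $0\notin K$, lift a path in $V_0$ from $\omega_0$ to $c$ and use Lemma \ref{dich}$(a)$.

Suppose that $0\in K$, and let $V$ be the $r_0$-neighbourhood of $J$. By Lemma \ref{dich}$(b)$, $V$ is connected and contains a Jordan curve $\gamma$ surrounding $K$. We show that $X_N(V)=\{z_N\in V\}\subset X_N$ is connected for every $N$. Since $z_N(F_N)\subset K$, the projection $z_N$ is unbranched over $\gamma$ and its exterior. If $z_N$ winds $m$ times along a closed curve of $X_N$ near infinity, then $z_0$ winds $m\beta^N$ times, so $q_0^N$ divides $m$. Hence the preimage of $\gamma$ is connected. By path lifting, so is $X_N(V)$.

Next we find a point of some $X_N(V)$ with $z_0=c$. Put $z_0=c$ and $z_1=0$. For $n\geq2$, the candidates for $z_n$ form a regular polygon centred at $0$, and we choose one with $\re(z_n\bar c)\leq0$. Then $|z_n-c|\geq|z_n|$, so $|z_{n+1}|\geq|z_n|^{1/\beta}$. Since $z_2\neq0$, we get $\liminf|z_n-c|\geq\liminf|z_n|\geq1$. An inverse branch has derivative of modulus $\beta^{-1}|w-c|^{1/\beta-1}$ at $w$. So there are $0<\delta<r_0$ and $\vartheta<1$ such that, for all large $n$, the branch taking $z_n$ to $z_{n+1}$ is $\vartheta$-Lipschitz on $\overline B(z_n,\delta)$. The sequence stays in $K$, so there are large $N<N'$ with $|z_N-z_{N'}|<(1-\vartheta)\delta$. The composed branch is then a contraction of $\overline B(z_N,\delta)$ into itself. Its fixed point is a repelling periodic point of $\f$, and thus $z_N\in V$.

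Join $y_N$ to this point within $X_N(V)$, and lift the path to $X_n$ starting at $y_n$. By \eqref{contract}, its last coordinate has diameter tending to zero as $n\to\infty$. This proves the claim.

The automorphism $(z_0,z_1,\dots,z_n)\mapsto(\Rot z_0,z_1,\dots,z_n)$ of $X_n$ fixes the endpoint of the path. Follow the path and return along its image. This joins $y_n$ to $(\Rot\omega_0,\omega_1,\dots,\omega_n)$, and after a small perturbation the resulting path avoids $F_n$. Its image under $\Psi_{\omega,n}^{-1}\circ z_n$ is a loop. By \eqref{tower}, the coordinate $z_0$ continues $\Psi_\omega$ along this loop to $\Rot\circ\Psi_\omega$.
\end{proof}

\begin{thm}[Rigidity]\label{rigid}
If $\omega\neq\omega'$ and $\omega_0=\omega_0'$, then $G_\omega\neq G_{\omega'}$.
\end{thm}

\begin{proof}
Suppose that $\Psi_\omega=\Psi_{\omega'}$, and let $n$ be the first index with $\omega_n\neq\omega_n'$. Then $\Psi_{\omega',n}=\zeta\Psi_{\omega,n}$ for a $p$-th root of unity $\zeta\neq1$.

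Assume first that $q_0\geq2$. Apply Lemma \ref{mono} to $\sigma^n\omega$ and to $\sigma^n\omega'$. It shows that the finite set of continuations of $\Psi_{\omega,n}$ along loops in a large disc is invariant under postcomposition with both $\Rot$ and $\zeta^{-1}\Rot\zeta$. These are rotations by the same angle about the distinct points $c$ and $c/\zeta$. The group they generate contains a nonzero translation, which contradicts finiteness.

Now assume that $q_0=1$. By \eqref{tower}, every $\Psi_j=\Psi_{\omega,j}$ is entire, and $\Psi_j=c+e_j\Psi_{j+1}^\beta$. Call a value \emph{totally ramified} if it has no simple preimage. By Nevanlinna's second main theorem \cite[Chap.~2]{Ha}, a nonconstant entire function has at most two such values in $\C$. The value $c$ is totally ramified for every $\Psi_j$. If $b\neq c$ is totally ramified for $\Psi_j$, then the $\beta$ roots of $c+e_jz^\beta=b$ are totally ramified for $\Psi_{j+1}$. Hence $\beta=2$ and these roots are $\pm c$. We apply this first with $(j,b)=(n,c/\zeta)$ and then with $(j,b)=(n+1,-c)$. It follows that the branch $c+e_{n+1}z^2$ of $\f$ sends $\pm c$ to $-c$. The fixed point $-c$ has multiplier $4$, so it lies in $J$. Then $c\in J$, a contradiction.
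\end{proof}

\subsection{Analytic curves}

\begin{thm}\label{curve}
No nonempty relatively open subset of $J$ is contained in a regular analytic curve.
\end{thm}

\begin{proof}
Suppose otherwise. By the LEO property and backward invariance, $J$ is contained in a regular analytic arc near each of its points. Put $\zeta=e^{2\pi i/p}$.

Assume that $0\in K$. The set $\pi_q^{-1}(\pi_p(J))$ is also locally contained in arcs. It contains the continuum $\Gamma$ of Lemma \ref{dich}, as well as its image $\Gamma'$ under the rotation by $2\pi/q$ about $c$. Hence $\Gamma$ and $\Gamma'$ are Jordan curves, and they are equal or disjoint. Both surround $c$ and have the same maximal distance from $c$, so they are equal. But also $\zeta\Gamma=\Gamma$, and a nonempty compact set cannot be invariant under rotations with different centres.

Assume that $0\notin K$. Schwarz reflection gives, at each point of $J$, a holomorphic germ equal to $\bar z$ on $J$. These germs are unique because $J$ is perfect. They define a holomorphic function $F$ near $J=K$, and hence on $V_n$ for large $n$. We show that if $F$ extends to $V_{n+1}$, then it extends to $V_n$.

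Every component of $V_{n+1}$ meets $J$, so $F(\zeta z)=\bar\zeta F(z)$ on $V_{n+1}$. Thus the formula $E(w)=F(z)^p$, where $z\in\f^{-1}(w)$, defines a holomorphic function on $V_n$. Near $J$ we have
\begin{equation}\label{schwarz}
(F-\bar c)^q=E.
\end{equation}
Consider all the germs obtained from the germs of $F$ at points of $J$ by analytic continuation in $V_n$. They are nonconstant and satisfy \eqref{schwarz}. Since $\zeta V_n=V_n$, this family is preserved by $F_1\mapsto\bar\zeta F_1(\bar\zeta\,\cdot)$. So if $F_1$ and $F_2$ are two of its members at the same point, there are $q$-th roots of unity $\eta,\eta'$ with
$$F_2-\bar c=\eta(F_1-\bar c),\qquad F_2-\zeta\bar c=\eta'(F_1-\zeta\bar c).$$
This forces $\eta=\eta'$ and $(1-\eta)(1-\zeta)\bar c=0$, whence $F_1=F_2$. By \eqref{schwarz}, continuation is possible along all paths avoiding the zeros of $E$, and these zeros are removable singularities. So $F$ extends to $V_n$.

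By induction $F$ extends to $B(0,R)$, and since $R$ is arbitrarily large, $F$ is entire. The map $\overline F\circ\overline F$ is the identity on $J$, hence on $\C$. So $F$ is affine and $J$ lies in a line. This is impossible, because $J$ contains the vertices of a regular $p$-gon and $p\geq3$.
\end{proof}

\section{Self-conformal measures}\label{sec:ifs}

This section is independent of the correspondence. By a \emph{system} we mean a finite family $\Phi=(g_i)_{i\in I}$, with $\#I\geq2$, of univalent maps on $5\D$ such that $g_i(4\overline\D)\subset\D$ and $|g_i'|\leq1/2$ on $4\overline\D$. For a word $u=i_1\cdots i_n$ put $g_u=g_{i_1}\circ\dots\circ g_{i_n}$.

A positive probability vector $(\alpha_i)$ gives weights $\alpha_u=\alpha_{i_1}\cdots\alpha_{i_n}$ and a \emph{self-conformal measure} $\mu=\sum\alpha_i(g_i)_*\mu$, which is a probability measure on the attractor. The entropy and the Lyapunov exponent are
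$$H=-\sum\alpha_i\log\alpha_i,\qquad\chi=-\sum\alpha_i\int\log|g_i'|\,d\mu.$$
We write $\dim\mu=t$ if $\log\mu(B(x,s))/\log s\to t$ as $s\to0$ for $\mu$-almost every $x$.

\subsection{Separated systems}
For a left-infinite word $\ii=\cdots i_2i_1$, let
$$G_\ii=\lim_{n\to\infty}\frac{g_{i_n\cdots i_1}-g_{i_n\cdots i_1}(0)}{g'_{i_n\cdots i_1}(0)}.$$
The convergence is uniform on $4\D$ and in $\ii$.

\begin{defi}[Separated system]\label{def:sep}
The system is \emph{separated} if $\ii\mapsto G_\ii$ is injective.
\end{defi}

This is the condition of \cite{BKT,Ka}, where it is expressed through $G_\ii''/G_\ii'$. The next lemma is a pointwise form of their exponential separation theorem.

\begin{lem}\label{jets}
For a separated system there are $k\geq1$ and $0<\kappa<1$ with the following property. If two words $u,u'$ of equal length differ in one of their last $m$ letters, then
$$\max_{0\leq i\leq k}|g_u^{(i)}(x)-g_{u'}^{(i)}(x)|\geq\kappa^m|g_u'(x)|\qquad\text{for all }x\in2\D.$$
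\end{lem}

\begin{proof}
Suppose that this fails for $m=1$. For each $k$ there is then a counterexample $u_k,u_k',x_k$ with $\kappa=1/k$. Postcompose $g_{u_k}$ and $g_{u_k'}$ with $y\mapsto(y-g_{u_k}(x_k))/g_{u_k}'(x_k)$. Along a subsequence, $x_k$ converges and the two normalised maps converge to univalent functions on $4\D$. These have the same Taylor series at $\lim x_k$, so they are equal. If the lengths of the words stay bounded, we get $g_u=g_{u'}$ for two words with different last letters, and we prefix both by the same infinite word. Otherwise we pass to limits of the words. In both cases $G_\ii=G_{\ii'}$ with $\ii\neq\ii'$, a contradiction.

In general write $u=wv$ and $u'=w'v$, where $|v|<m$ and $w,w'$ have different last letters. By the chain rule, applied once for each letter of $v$, the $k$-jet of $g_w-g_{w'}$ at $g_v(x)$ has norm at most $C^{|v|}$ times that of the $k$-jet of $g_u-g_{u'}$ at $x$. Since $|g_w'(g_v(x))|\geq|g_u'(x)|$, the lemma follows after decreasing $\kappa$.
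\end{proof}

\begin{thm}[Feng and Rapaport {\cite[Theorem 1.5]{FR}}]\label{FR}
Suppose that a system satisfies the following conditions on $\Omega=4\D$:
\begin{itemize}
\item[$(a)$] its maps have no common fixed point;
\item[$(b)$] no regular analytic curve which is closed in $\Omega$ is mapped into itself by every $g_i$;
\item[$(c)$] no univalent map on $\Omega$ conjugates all the $g_i$ to affine maps with real derivatives;
\item[$(d)$] for some $\delta>0$ and infinitely many $n$, we have $\sup_\Omega|g_u-g_{u'}|\geq\delta^n$ for all distinct $u,u'\in I^n$.
\end{itemize}
Then every self-conformal measure satisfies $\dim\mu=\min\{2,H/\chi\}$.
\end{thm}

\begin{cor}\label{dim}
If a system is separated and its attractor is not contained in a regular analytic curve, then $\dim\mu=\min\{2,H/\chi\}$ for every self-conformal measure.
\end{cor}

\begin{proof}
The hypothesis on the attractor gives $(a)$ and $(b)$. A conjugacy $\psi$ as in $(c)$ would give $G_\ii=(\psi-\psi(0))/\psi'(0)$ for all $\ii$. Lemma \ref{jets} and Cauchy's estimates give $(d)$.
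\end{proof}

\subsection{Polynomial curves}
Let $\Sq=[0,1]^2\subset\C$. Given $d\geq2$, put $r'=d(d+1)$ and let $r\in(1,2)$ be the conjugate exponent. Integrals over subsets of $\C^n$ are taken with respect to Lebesgue measure unless another measure is shown. The following is the complex version of the theorem of Bourgain, Demeter and Guth \cite{BDG}.

\begin{thm}[Schippa {\cite[Theorem 1.3]{Sc}}]\label{dec}
Let $M$ be a power of two, and divide $\Sq$ into $M^2$ equal squares $S$. Suppose that $F_S\in L^{r'}(\C^d)$ has Fourier support within distance $M^{-d-1}$ of $\{(x,x^2,\dots,x^d):x\in S\}$. Then, for every $\ep>0$,
$$\Big\|\sum_SF_S\Big\|_{r'}\leq C_{d,\ep}M^\ep\Big(\sum_S\|F_S\|_{r'}^2\Big)^{1/2}.$$
\end{thm}

In \cite{Sc} the theorem is stated for a linear image of this curve and for anisotropic boxes, which contain our neighbourhoods when $M$ is large. To obtain the form above, split the squares into boundedly many families with disjoint boxes. The inequality is unaffected by invertible real-linear changes of variable.

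We identify a polynomial $Q(x)=a_0+a_1x+\dots+a_dx^d$ with the point $(a_0,\mathbf a)\in\C\times\C^d$. An \emph{$s$-cell} is a product of $d+1$ half-open squares from the grid of side $s$ in $\C$.

\begin{lem}[Local smoothing]\label{smooth}
Let $\psi$ be a Schwartz function on $\C$ with Fourier support in $\{1/2\leq|\xi|\leq2\}$. Let $L\geq1$, and let $\nu$ be a finite positive measure on the polynomials with $|a_1|,\dots,|a_d|\leq L$. Then, for every $\ep>0$,
$$\int_\Sq\int_\C\Big|\int\psi(y-Q(x))\,d\nu(Q)\Big|^rdy\,dx\leq C_{d,\psi,\ep}\,L^\ep\sum_{1\text{-cells }E}\nu(E)^r.$$
\end{lem}

\begin{proof}
We shall choose a large $M$ and then a small $\eta$, depending only on $d$ and $\ep$. By a partition of unity, we may assume that the Fourier support of $\psi$ lies in a disc of radius $\eta$. For a test function $W\in C_c(\Sq\times\C)$ put
$$U(x,y)=\int W(x,y')\psi(y'-y)\,dy',\qquad \mathcal AU(Q)=\int_\Sq U(x,Q(x))\,dx.$$
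Then $\|U\|_{r'}\lesssim\|W\|_{r'}$, and
\begin{equation}\label{class}
U(x,y)=\int_{B(\xi_0,\eta)}\widetilde U(x,\xi)e^{i\re(\xi y)}\,d\xi,
\end{equation}
where $\widetilde U$ is bounded and $|\xi_0|\asymp1$. The pairing of $W$ with $\int\psi(y-Q(x))\,d\nu(Q)$ is $\int\mathcal AU\,d\nu$. Its modulus is at most
$$\Big(\sum_E\nu(E)^r\Big)^{1/r}\Big(\sum_{\nu(E)>0}\sup_E|\mathcal AU|^{r'}\Big)^{1/r'}.$$
The bounded function $\mathcal AU$ has Fourier support in a fixed ball, so it is reproduced by convolution with a fixed Schwartz function. Hence the last sum is at most a constant times $\int|\mathcal AU|^{r'}w_L$, where $w_L(Q)=(1+|\mathbf a|/L)^{-3d}$.

Let $N(L)$ be the least constant such that
$$\int|\mathcal AU|^{r'}w_L\leq N(L)\|U\|_{r'}^{r'}$$
for all $U\in L^{r'}(\Sq\times\C)$ of the form \eqref{class}. By duality, and because $r/r'\leq1/2$, it suffices to prove that $N(L)\lesssim L^{2\ep}$. Jensen's inequality and integration in $a_0$ give $N(L)\lesssim L^{2d}$. We improve this by an iteration in the manner of Pramanik and Seeger \cite{PS}.

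For a square $S=x_S+M^{-1}\Sq$ of the subdivision put
$$U_S(x,y)=U(x_S+x/M,y),\qquad Q_S(x)=Q(x_S+x/M),$$
so that $\mathcal AU(Q)=M^{-2}\sum_S\mathcal AU_S(Q_S)$. Choose a function $\Theta$ on $\C^d$ with compact Fourier support and $\Theta(\mathbf a)\asymp(1+|\mathbf a|)^{-3d/r'}$. (Convolve the right side with a nonnegative Schwartz function of compact Fourier support.) For fixed $a_0$, the function $\mathbf a\mapsto\mathcal AU_S(Q_S)\Theta(\mathbf a/L)$ has its frequencies within $O(\eta+1/L)$ of $\{\xi_0(x,\dots,x^d):x\in S\}$. So Theorem \ref{dec} applies if $\eta$ is small and $L\geq L_0$, in terms of $M$. Using H\"older's inequality in $S$ and integrating in $a_0$, we get
$$\int|\mathcal AU|^{r'}w_L\leq C_\ep M^{\ep}\,M^{-r'}\,M^{-2}\sum_S\int|\mathcal AU_S(Q_S)|^{r'}w_L(Q)\,dQ,$$
with $C_\ep$ independent of $M$.

The linear map $Q\mapsto Q_S$ is triangular, with real Jacobian $M^{-d(d+1)}=M^{-r'}$. The vector of nonconstant coefficients of $Q_S$ has norm at most $C_d|\mathbf a|/M$, so $w_L(Q)\leq w_{C_dL/M}(Q_S)$. Finally, $M^{-2}\sum_S\|U_S\|_{r'}^{r'}=\|U\|_{r'}^{r'}$. Therefore
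$$N(L)\leq C_\ep M^\ep N(C_dL/M)\qquad(L\geq L_0).$$
Choose $M\geq2C_d$ with $C_\ep M^\ep\leq(M/C_d)^{2\ep}$. Iteration gives $N(L)\lesssim L^{2\ep}$.
\end{proof}

\subsection{Absolute continuity}
Full dimension will be used only through the following lemma.

\begin{lem}\label{words}
Suppose that $\dim\mu=2$, and let $\ep>0$. For all large $m$ there is a set $\W_m\subset I^m$, of total weight $1-O(1/m)$, whose normalised weights $\tilde\alpha_v=\alpha_v/\sum_{u\in\W_m}\alpha_u$ satisfy
\begin{equation}\label{typical}
\tilde\alpha_v\leq e^{-(H-\ep)m},\qquad \inf_{2\D}|g_v'|\geq e^{-(\chi+\ep)m}\qquad(v\in\W_m),
\end{equation}
and, for every measurable $F\geq0$,
\begin{equation}\label{spread}
\sum_{v\in\W_m}\tilde\alpha_v\int_{2\D}F\circ g_v\leq e^{\ep m}\int_\D F.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta>0$ be small. Call $v\in I^\ell$ \emph{typical} if $\alpha_v\leq e^{-(H-\delta)\ell}$, if $e^{-(\chi+\delta)\ell}\leq|g_v'|\leq e^{-(\chi-\delta)\ell}$ on $2\D$, and if
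$$\mu\big(B(g_v(0),8e^{-(\chi-\delta)\ell})\big)\leq e^{-(2\chi-3\delta)\ell}.$$
By the ergodic theorem, bounded distortion and $\dim\mu=2$, the typical words have total weight at least $1-\delta$ when $\ell$ is large.

The sets $g_v(2\D)$, with $v$ typical, which contain a given point all lie in one of the discs displayed above. So the corresponding words have total weight at most $e^{-(2\chi-3\delta)\ell}$. By a change of variables,
$$\sum_{v\text{ typical}}\alpha_v\int_{2\D}F\circ g_v\leq e^{5\delta\ell}\int_\D F.$$
The same sum over all words of any length $n$ is at most $\lambda_0^{-2n}\int_\D F$, where $\lambda_0=\min_i\inf_{2\D}|g_i'|$.

Cut each word of length $m$ into $\lfloor m/\ell\rfloor$ blocks of length $\ell$ and a remainder. Let $\W_m$ consist of the words with at most $2\delta m/\ell$ atypical blocks. Its weight is $1-O(1/m)$ by Chebyshev's inequality. Apply the two bounds block by block, and sum over the possible positions of the atypical blocks. This gives \eqref{spread} with the constant $2\cdot2^{m/\ell}e^{5\delta m}\lambda_0^{-4\delta m-2\ell}$. Taking $\delta$ small, then $\ell$ large, and then $m$ large, we obtain both \eqref{typical} and \eqref{spread}.
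\end{proof}

\begin{thm}\label{ac}
Let $\mu$ be a self-conformal measure of a separated system. If $\dim\mu=2$ and $H>2\chi$, then $\mu$ is absolutely continuous.
\end{thm}

\begin{proof}
We first fix the constants. Let $k$ and $\kappa$ be given by Lemma \ref{jets}. Choose $a>2$ and $\chi<\chi_1<\theta_0<\theta$ with $a\theta<H$, and put
$$\gamma=\frac{\theta_0-\chi_1}{3k},\qquad\theta_1=\frac{2a\theta}{a-2}>\theta.$$
Choose $0<\tau\leq1$ and an integer $d\geq\max\{2,k\}$ with
\begin{equation}\label{constants}
(1+\tau)\theta_0\leq\theta,\qquad\tau(\chi_1+\log(1/\kappa))\leq k\gamma,\qquad\gamma d\geq3\theta_1+a\theta.
\end{equation}
Let $r$ be conjugate to $d(d+1)$, and put $b=a(r-1)$ and $C_1=2+12\theta$. Apply Lemma \ref{words} with
$$0<\ep<\min\{H-a\theta,\ \chi_1-\chi,\ b\theta\tau/(4C_1)\}.$$

Let $n_0$ be large, and define $m_j=\lfloor\tau n_j\rfloor$ and $n_{j+1}=n_j+m_j$. Define $\U_j\subset I^{n_j}$ by
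$$\U_0=\W_{n_0},\qquad\U_{j+1}=\{uv:u\in\U_j,\ v\in\W_{m_j}\},$$
with the probability weights $\tilde\alpha_{uv}=\tilde\alpha_u\tilde\alpha_v$. The measures
$$\nu_{j,x}=\sum_{u\in\U_j}\tilde\alpha_u\,\delta_{g_u(x)}$$
converge, as $j\to\infty$, to a probability measure $\mu'$ independent of $x$. It is the image, under the coding map, of the Bernoulli measure conditioned on the event that the first $n_j$ letters form a word of $\U_j$ for every $j$. This event has probability $1-O(1/n_0)$. It therefore suffices to prove that $\mu'$ is absolutely continuous for all large $n_0$.

Let $\phi$ be a Schwartz function whose Fourier transform equals $1$ on $\D$ and vanishes off $2\D$. For $s=1,\frac12,\frac14,\dots$ put $\phi_s=s^{-2}\phi(\cdot/s)$. Let $\psi_1=\phi$, and $\psi_s=\phi_s-\phi_{2s}$ for $s<1$. We shall estimate
$$A_j(s)=\int_\D\|\psi_s*\nu_{j,x}\|_r^r\,dx.$$
We have $\nu_{j+1,x}=\sum_v\tilde\alpha_v\nu_{j,g_v(x)}$. So convexity and \eqref{spread} give the first of the bounds
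\begin{equation}\label{trivial}
A_{j+1}(s)\leq e^{\ep m_j}A_j(s),\qquad A_j(s)\lesssim s^{-2(r-1)},
\end{equation}
and the second follows from $\|\psi_s*\nu_{j,x}\|_r\leq\|\psi_s\|_r$. We shall also use
\begin{equation}\label{move}
\|\psi_s(\cdot-y)-\psi_s(\cdot-y')\|_r\lesssim s^{-3}|y-y'|.
\end{equation}

\smallskip
\noindent{\bf Claim A:} {\it if $n_0$ is large and $e^{-\theta_1n_j}\leq s\leq e^{-\theta_0n_j}$, then}
$$A_{j+1}(s)\leq\tfrac12e^{(2\ep-b\theta)m_j}\Big(1+\max_{s'\geq s}A_j(s')\Big).$$

Write $n=n_j$, $m=m_j$ and $\rho=e^{-\gamma n}$. In the proof of this claim, the implied constants are independent of $n_0$, $j$ and $s$. Since $\D\subset2\D+\rho x$ for every $x\in\Sq$,
$$A_{j+1}(s)\leq\int_{2\D}\int_\Sq\|\psi_s*\nu_{j+1,z+\rho x}\|_r^r\,dx\,dz.$$
For $z\in2\D$ and $w\in\U_{j+1}$, let $Q_{w,z}$ be the Taylor polynomial of degree $d$ of $x\mapsto g_w(z+\rho x)$ at $0$. By Cauchy's estimates its coefficients have modulus at most $1$, and the remainder is $O(\rho^d)$ on $\Sq$. By \eqref{move} and \eqref{constants}, replacing each point $g_w(z+\rho x)$ by $Q_{w,z}(x)$ changes the norm in the integrand by $O(e^{-a\theta n})$. We now apply Lemma \ref{smooth} to the polynomials $Q_{w,z}/s$, with $L=1/s$ and with the exponent $\ep\tau/(2\theta_1)$. This gives
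\begin{equation}\label{cells}
A_{j+1}(s)\lesssim e^{-b\theta m}+e^{\ep m/2}s^{-2(r-1)}\int_{2\D}\ \sum_{s\text{-cells }E}\Big(\sum_{w:\,Q_{w,z}\in E}\tilde\alpha_w\Big)^rdz.
\end{equation}

Suppose that $Q_{uv,z}$ and $Q_{u'v',z}$ lie in the same $s$-cell, where $u,u'\in\U_j$ and $v,v'\in\W_m$. Then the derivatives of orders $0,\dots,k$ of $g_{uv}$ and $g_{u'v'}$ at $z$ differ by at most
$$2\,k!\,s\rho^{-k}\leq2\,k!\,e^{-(\chi_1+2k\gamma)n}.$$
If $v\neq v'$, then by Lemma \ref{jets}, \eqref{typical} and \eqref{constants} one of these differences is at least
$$\kappa^me^{-\chi_1(n+m)}\geq e^{-(\chi_1+k\gamma)n}.$$
For large $n_0$ it follows that $v=v'$. Thus a cell determines the suffix $v$. It also determines the grid square $S$ of side $s$ which contains the constant coefficient $g_u(g_v(z))$. Since $t\mapsto t^r$ is superadditive, the sum over cells in \eqref{cells} is at most
$$\sum_{v\in\W_m}\tilde\alpha_v^{\,r}\sum_S\nu_{j,g_v(z)}(S)^r.$$
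Here $\tilde\alpha_v^{\,r-1}\leq e^{-b\theta m}$ by \eqref{typical}. Using \eqref{spread}, we obtain
\begin{equation}\label{squares}
A_{j+1}(s)\lesssim e^{(3\ep/2-b\theta)m}\Big(1+\int_\D s^{-2(r-1)}\sum_S\nu_{j,x}(S)^r\,dx\Big).
\end{equation}

Take a Schwartz function $h\geq0$ with Fourier support in $\D$ and $h\geq1$ on $2\D$, and put $h_s=s^{-2}h(\cdot/s)$. For a positive measure $\nu$ we have $h_s*\nu\geq s^{-2}\nu(S)$ on $S$, and $h_s*\nu=h_s*\phi_s*\nu$. Hence
$$s^{-2(r-1)}\sum_S\nu(S)^r\lesssim\|\phi_s*\nu\|_r^r.$$
The sum $\phi_s=\sum_{s'\geq s}\psi_{s'}$ has $O(n)$ terms, so the integral in \eqref{squares} is $O(n^r)\max_{s'\geq s}A_j(s')$. For large $n_0$, the factor $n^r$ and the constants are absorbed by $\frac12e^{\ep m/2}$. This proves Claim A.

\smallskip
\noindent{\bf Claim B:} {\it there is $C_0\geq1$, depending on $n_0$, such that for all $j$ and $s$,}
$$A_j(s)\leq C_0\,e^{2\ep n_j}\max\{1,e^{-\theta n_j}/s\}^b.$$

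For $j=0$ this follows from \eqref{trivial}, because $b>2(r-1)$. Assume that it holds for $j$. If $s>e^{-\theta n_j}$, the bound for $j+1$ follows from the first inequality in \eqref{trivial}. If $e^{-\theta_1n_j}\leq s\leq e^{-\theta n_j}$, it follows from Claim A. If $s<e^{-\theta_1n_j}$, then $s^{a-2}\leq e^{-a\theta n_{j+1}}$, so that $s^{-2(r-1)}\leq(e^{-\theta n_{j+1}}/s)^b$, and we use the second inequality in \eqref{trivial}. This proves Claim B.

\smallskip
Now fix $n_0$ and let $s$ be small. By \eqref{constants} there is $j$ with $e^{-\theta n_j}\leq s\leq e^{-\theta_0n_j}$. Let $i>j$ be the first index with $2^{-n_i}\leq s^4$; then $n_i\leq C_1n_j$. Claims A and B, followed by \eqref{trivial}, give
$$A_i(s)\leq C_0\,e^{2\ep n_i-b\theta m_j}\lesssim e^{-b\theta\tau n_j/2}\leq s^{b\tau/2}.$$
Choose $x\in\D$ with $\|\psi_s*\nu_{i,x}\|_r^r\leq A_i(s)$. The measure $\mu'$ is obtained from $\nu_{i,x}$ by moving mass through distances $O(2^{-n_i})$. By \eqref{move},
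$$\|\psi_s*\mu'\|_r\lesssim s^{b\tau/(2r)}+s.$$
This is summable over dyadic $s$. Hence $\mu'=\sum_s\psi_s*\mu'$ has a density in $L^r$.
\end{proof}

\section{The Bowen parameter}\label{sec:bowen}

Suppose that $J=J(\f_c)$ is a LEO hyperbolic repeller, and let $a\in J$. The pressure function is
\begin{equation}\label{pressure}
P_c(t)=\lim_{n\to\infty}\frac1n\log\sum|g_{\omega,n}'(a)|^t,
\end{equation}
where the sum is over the $p^n$ backward orbits of length $n$ starting at $a$. The sum is an iterate of the transfer operator applied to $1$. By the Ruelle--Perron--Frobenius theorem, \eqref{pressure} is therefore independent of $a$ and agrees with the pressure defined in \cite[section 3]{Si}. Its unique zero is the Bowen parameter $t_c>0$.

\begin{prop}\label{sub}
Let $c\neq0$ and $t<t_c$. After an affine change of coordinates, $J$ contains the attractor of a separated system with the following properties: the attractor lies in no regular analytic curve, and some self-conformal measure has $H/\chi>t$.
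\end{prop}

\begin{proof}
Use the affine coordinate in which $a=0$ and $B(a,r_0)=5\D$. Let $\Phi_n$ consist of those branches in \eqref{pressure} which map $4\overline\D$ into $\D$, indexed by their backward orbits.

By the LEO property there is $n_1$ such that every finite backward orbit can be prolonged by $n_1$ steps so as to end in $\frac12\D$. If the total length $n$ is large, the resulting branch belongs to $\Phi_n$, by \eqref{contract}. Since $P_c(t_c)=0$, the sum $Z_n=\sum_{g\in\Phi_n}|g'(0)|^{t_c}$ satisfies $\log Z_n=o(n)$. In particular, $\Phi_n$ is a system for large $n$. Its attractor $\Lambda_n$ lies in $J$. Distinct left-infinite words determine distinct backward orbits of $a$, so $\Phi_n$ is separated by Theorem \ref{rigid}.

Take the weights $\alpha_g=|g'(0)|^{t_c}/Z_n$. By Koebe's theorem and \eqref{contract},
$$H=t_c\chi+\log Z_n+O(1),\qquad\chi\geq n\log\lambda-O(1).$$
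Hence $H/\chi\to t_c$.

From now on let $n$ run through the large powers of two. The sets $\Lambda_n$ then increase, and by the LEO property their union is dense in $J\cap\D$. Suppose that each of them lies in a regular analytic curve. Fix a map $g$ in one of the systems, and let $G$ be its Koenigs function. Thus $G$ is univalent on $4\D$ and $G\circ g=\xi G$, with $0<|\xi|<1$. For large $n$, the set $G(\Lambda_n)$ is mapped into itself by multiplication by a power of $\xi$, and it lies in a smooth curve through $0$. Consequently the ratio of any two of its nonzero points is real. As the sets increase, they all lie in a single line. So $J\cap\D$ lies in the preimage of this line under $G$, contrary to Theorem \ref{curve}. Hence $\Phi_n$ has all the required properties when $n$ is a large power of two.
\end{proof}

The next computation follows that of Ruelle \cite{Ru} for polynomials.

\begin{prop}\label{expansion}
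As $c\to0$, we have $t_c=t_0+t_0^2|c|^2/(4\log\beta)+O(|c|^3)$.
\end{prop}

\begin{proof}
The forward orbits $x=(x_n)_0^\infty$ of $\f_0$ in the unit circle form a compact abelian group $\Sigma$. The shift $\sigma$ is a $p$-to-one expanding and mixing endomorphism of $\Sigma$, and its measure of maximal entropy is Haar measure. The group contains $(e^{i\beta^ns})_n$ for all real $s$. So the characters $x_n$, $x_nx_m$ and, for $n\neq m$, $x_n/x_m$ are nontrivial and have integral zero.

The sequence $z_n=x_n\exp u(\sigma^nx)$ is an orbit of $\f_c$ provided that
$$\beta u=u\circ\sigma+\log\big(1-c\,e^{-u\circ\sigma}/x_1\big).$$
On a H\"older space of sufficiently small exponent, composition with $\sigma$ has norm less than $\beta$. The implicit function theorem gives a solution in this space which is holomorphic in $c$, with $u=-c\sum_{k\geq1}\beta^{-k}/x_k+O(|c|^2)$.

The constant sequence $x=1$ gives a repelling fixed point of $\f_c$, and its $p^n$ preimages under $\sigma^n$ give all the backward orbits of length $n$ of that point. By \eqref{pressure}, $P_c(t)$ is the pressure on $\Sigma$ of $-t\log|\beta(z_1-c)/z_0|$. This potential is cohomologous to $-t\log\beta+t\varphi$, where
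$$\varphi=-\log|1-c/z_0|=\re\frac{c}{x_0}+\re\Big(\frac{c^2}{2x_0^2}+\sum_{k\geq1}\frac{c^2\beta^{-k}}{x_0x_k}\Big)+O(|c|^3).$$
The mean of $\varphi$ is $O(|c|^3)$, and its asymptotic variance is $|c|^2/2+O(|c|^3)$. Pressure is analytic on H\"older potentials, and its first two derivatives are the mean and the asymptotic variance \cite{PU}. Hence
$$P_c(t)=\log p-t\log\beta+t^2|c|^2/4+O(|c|^3),$$
locally uniformly in $t$. Solving $P_c(t)=0$ completes the proof.
\end{proof}

\section{Hausdorff dimension and area}

\begin{thm}\label{main}
If $c\neq0$ and $J(\f_c)$ is a LEO hyperbolic repeller, then $\dim_HJ(\f_c)=\min\{2,t_c\}$. If moreover $t_c>2$, then $J(\f_c)$ has positive area.
\end{thm}

\begin{proof}
The upper bound follows from \eqref{upper}. For $t<t_c$, Proposition \ref{sub} and Corollary \ref{dim} give a probability measure $\mu$ on $J(\f_c)$ with $\dim\mu\geq\min\{2,t\}$. Letting $t\to t_c$ proves the lower bound.

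If $t_c>2$, take $t=2$. Then $H>2\chi$ and $\dim\mu=2$, so $\mu$ is absolutely continuous by Theorem \ref{ac}. Its support lies in $J(\f_c)$, which therefore has positive area.
\end{proof}

\begin{cor}[Small parameters]\label{small}
For all sufficiently small $c\neq0$, the area of $J(\f_c)$ is positive if and only if $q^2\geq p$. If $q^2<p$, then $\dim_HJ(\f_c)=t_c<2$, with the expansion given in Proposition \ref{expansion}.
\end{cor}

\begin{proof}
Since $0$ is a simple centre, Theorem \ref{main} applies. We have $t_0\geq2$ exactly when $q^2\geq p$. By Proposition \ref{expansion}, $t_c\to t_0$ as $c\to0$, and $t_c>t_0$ for small $c\neq0$.
\end{proof}

\begin{cor}[An explicit range]
If $J(\f_c)$ is a LEO hyperbolic repeller and $0<|c|<q/\sqrt p-1$, then $J(\f_c)$ has positive area.
\end{cor}

\begin{proof}
Let $R>1$ solve $R^\beta=R+|c|$. Every orbit starting in $\{|z|>R\}$ escapes. So on $J(\f_c)$ the branches of $\f_c$ have derivatives of modulus
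$$\beta|z|^{\beta-1}\leq\beta(1+|c|/R)<\sqrt p.$$
By \eqref{pressure}, $P_c(2)>0$, and hence $t_c>2$.
\end{proof}

\end{document}
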